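\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cX}{\mathcal X}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fM}{\mathfrak M}
\newcommand{\Dc}{D_{\mathrm{circ}}}
\newcommand{\grp}[1]{\langle #1\rangle}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\WL}{WL}

\begin{document}

\title[Sharp bounds for the WL-dimension of circulant graphs]{Sharp bounds for the Weisfeiler-Leman dimension of circulant graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu(n)$ be the least number of prime factors that must be removed from $n$ to leave a number $n_0$ for which the group $\ZZ_{n_0}^\times$ is generated by two elements. We prove that the $(\mu(n)+3)$-dimensional Weisfeiler-Leman algorithm distinguishes any two nonisomorphic circulant graphs of order~$n$, and that for every $n$ this bound is optimal up to an absolute constant factor. In particular, the dimension needed in the worst case is $\Theta(\log n)$. If the second graph is allowed to be arbitrary, no polylogarithmic bound holds: the largest Weisfeiler-Leman dimension of a circulant graph of order at most $N$ is $2^{(1/2+o(1))\log N/\log\log N}$.
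\end{abstract}

\maketitle

\section{Introduction}

The $m$-dimensional Weisfeiler-Leman algorithm tries to tell two graphs apart by refining a coloring of the $m$-tuples of their vertices. If it fails, the graphs are called \emph{$\WL_m$-equivalent}. The \emph{$\WL$-dimension} of a graph $\Gamma$ is the least $m\ge 1$ for which $\Gamma$ is isomorphic to all graphs $\WL_m$-equivalent to it \cite{Grohe}. Restricting the second graph to a given class yields the $\WL$-dimension with respect to that class. By the theorem of Cai, F\"urer, and Immerman \cite{CFI}, the $\WL$-dimension can be linear in the number of vertices.

This paper is concerned with circulant graphs, that is, Cayley graphs of cyclic groups; as in \cite{WP}, graphs may be directed. Let $D(n)$ be the largest $\WL$-dimension of a circulant graph of order $n$, and let $\Dc(n)\le D(n)$ be the largest $\WL$-dimension of such a graph with respect to the class of circulant graphs. Ponomarenko \cite{Pon} proved that $D(n)\le 3$ if $n$ is a prime power. Wu and Ponomarenko \cite{WP} proved that $\Dc(n)\le\Omega(n)+3$, where $\Omega(n)$ counts the prime factors of $n$ with multiplicity, and left open whether the same bound holds for $D(n)$. Later Wu, Ren, and Ponomarenko \cite{WRP} obtained a lower bound of order $\sqrt{\log n}$ for infinitely many $n$, and raised the question of the true order of growth of $\Dc$ between $\sqrt{\log n}$ and $\log n$.

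We answer both questions. The first main result determines $\Dc(n)$ up to a constant factor for every $n$. Put
$$
\mu(n)=\min\{\Omega(n/n_0):\ n_0\mid n\text{ and }\ZZ_{n_0}^\times\text{ is generated by two elements}\}.
$$
Thus $n_0$ runs over the divisors of $n$ of the form $2^i$, $4p^i$, $p^iq^j$, or $2p^iq^j$, where $p$ and $q$ are odd primes and $i,j\ge0$.

\begin{theorem}\label{main1}
There is an absolute constant $\kappa>0$ such that for all $n$,
$$
\kappa\,(\mu(n)+1)\le \Dc(n)\le \mu(n)+3.
$$
\end{theorem}

For composite $n$ we have $\mu(n)\le\Omega(n)-2$, and the difference can be arbitrarily large. For example, $\Dc(p^iq^j)\le 3$ for all odd primes $p,q$ and all $i,j$.

The function $D$ behaves quite differently. Let $\nu(n)$ be the largest $r$ such that $n$ is divisible by a product of two square-free numbers with $r$ prime factors each.

\begin{theorem}\label{main2}
There is an absolute constant $\kappa>0$ such that for all $n$,
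$$
\kappa\,\max\Bigl\{\mu(n)+1,\ \frac{2^{\nu(n)}}{\nu(n)+1}\Bigr\}\le D(n)\le 2^{\nu(n)}(\mu(n)+1)+2.
$$
\end{theorem}

Hence $D(n)$ and $2^{\nu(n)}$ differ by a factor $O(\log n)$ for every $n\ge2$. Below, logarithms are natural.

\begin{corollary}\label{main3}
As $N\to\infty$,
$$
\max_{n\le N}\Dc(n)=\Theta(\log N)\quad\text{and}\quad
\max_{n\le N}D(n)=2^{(1/2+o(1))\log N/\log\log N},
$$
and both formulas remain true if only undirected graphs are considered. Each of the functions $\Dc$ and $D$ is bounded on a set of integers if and only if $\mu$ is bounded on it.
\end{corollary}

In particular, the theorem of \cite{WP} becomes false when the second graph is not required to be circulant. We do not determine the best constant in Theorem~\ref{main1}, nor do we close the logarithmic gap in Theorem~\ref{main2}. For a prescribed $n$, our lower bounds may use directed graphs.

Let us outline the proofs. By the structure theory of circulant schemes \cite{LM,EP03}, recalled in Section~\ref{sec:schemes}, certain sections of a circulant graph $\Gamma$ carry an affine structure. It is definable in counting logic, and so it is inherited by every graph $\Gamma'$ that is $\WL_3$-equivalent to~$\Gamma$. In Section~\ref{sec:orient} we show that $\Gamma'\cong\Gamma$ if the corresponding pieces of $\Gamma'$ can be ``oriented'' subject to some linear constraints. Orientations are a local version of the multipliers introduced in \cite{EP16,EP15} and used in \cite{WP,WRP}.

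The constraints are solved in Section~\ref{sec:solve}. As with the base tuples of \cite{WP}, we fix orientations by pebbles, but only $\mu(n)$ of them at each point. What remains is a system of binary constraints over cyclic groups, which is solved by local consistency in the spirit of \cite{JCC}. If $\Gamma'$ is circulant, one point is enough. In general, M\"obius inversion reduces the problem to ``cubes'' of at most $2^{\nu(n)}$ points.

The lower bounds are proved in Section~\ref{sec:lower} by encoding locally consistent parity systems (cf.\ \cite{CFI,ABD}) in graphs associated with posets. For a union of two chains we get a variant of the construction in \cite{WRP}. The gain over that paper comes from the observation that $m+1$ pebbles affect only $O(m)$ unknowns. For a crown on $2r$ elements we get a parity system on the $r$-dimensional cube, which accounts for the term $2^{\nu(n)}$. Section~\ref{sec:proofs} assembles the main results.

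\section{Counting logic}\label{sec:logic}

Denote by $\mathsf C^k$ the first-order logic with counting quantifiers and $k$ variables. By \cite{CFI,Hella}, the following statements are equivalent for $m\ge2$: two graphs are $\WL_m$-equivalent; they satisfy the same sentences of $\mathsf C^{m+1}$; Duplicator wins the bijective game on them with $m+1$ pairs of pebbles. In a round of this game, Spoiler lifts a pair of pebbles, Duplicator chooses a bijection between the vertex sets, and Spoiler places the pair on a vertex and its image. Duplicator wins if the pebbles always define a partial isomorphism. The same equivalences hold for structures with several binary relations.

Let $\Gamma$ and $\Gamma'$ be $\WL_m$-equivalent, $m\ge3$. For tuples $a$ of $\Gamma$ and $\alpha$ of $\Gamma'$ of equal length at most $m+1$, we write $a\equiv\alpha$ if they satisfy the same formulas of $\mathsf C^{m+1}$. This relation passes to subtuples and has the \emph{extension property}: if $a\equiv\alpha$ and the length is at most $m$, then for every vertex $b$ there is a vertex $\beta$ with $(a,b)\equiv(\alpha,\beta)$, and for every $\beta$ there is such a~$b$.

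A relation $s$ on the vertices of $\Gamma$ is said to be \emph{definable} if it is defined by a formula of $\mathsf C^4$. The same formula defines a relation $s'$ on $\Gamma'$, which does not depend on the choice of the formula. Any property of definable relations that can be expressed in $\mathsf C^4$ carries over to their primed counterparts.

For coherent configurations we refer to \cite{CP}. The relations of the smallest coherent configuration containing given binary relations are defined in terms of the latter by formulas of $\mathsf C^3$. In particular, this applies to the coherent configuration $\WL(\Gamma)$ of the graph~$\Gamma$.

\section{Circulant schemes}\label{sec:schemes}

\subsection{Definitions}
Throughout, $G=\ZZ_n$ is written additively. For a prime $p$, the Sylow $p$-subgroup of $H\le G$ and the $p$-component of $g\in G$ are denoted by $H_p$ and~$g_p$. For $X\subseteq G$, put $\rho(X)=\{(a,b):b-a\in X\}$ and $\rad(X)=\{g:X+g=X\}$. For a subgroup $H$, we write $e(H)=\rho(H)$.

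A \emph{circulant scheme} is a coherent configuration $\cX$ on $G$ whose relations are invariant under translations; an example is $\WL(\Gamma)$ for a Cayley graph $\Gamma$ of~$G$. We call $X$ an \emph{$\cX$-set} if $\rho(X)$ is a relation of $\cX$, and a \emph{basic set} if $\rho(X)$ is a basis relation. Subgroups that are $\cX$-sets are called \emph{$\cX$-groups}. They form a sublattice of the subgroup lattice, which contains $\grp X$ and $\rad(X)$ for every nonempty $\cX$-set~$X$. If $L\le U$ are $\cX$-groups, then $S=U/L$ is a \emph{section}. The images of the basic sets contained in $U$ are the basic sets of a circulant scheme $\cX_S$ on~$S$.

The \emph{radical} of $\cX$ is the radical of any basic set containing a generator of~$G$. The scheme is \emph{normal} if the translations form a normal subgroup of $\aut(\cX)$. We say that a section $S$ is \emph{affine} if $\cX_S$ is normal and has trivial radical.

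\subsection{Structure}
We need two known results. The first combines Schur's theorem on multipliers \cite[Theorem~23.9]{Wie} with Muzychuk's description of rational Schur rings \cite[Main Theorem]{Muz}; see also \cite[Sections~4 and~5]{KK}.

\begin{theorem}\label{rational}
Let $\cX$ be a circulant scheme. If $X$ is a basic set and $t$ is coprime to $n$, then $tX$ is a basic set. The indicator function of every $\aut(G)$-invariant $\cX$-set is a linear combination of the indicator functions of $\cX$-groups.
\end{theorem}

The second is due to Evdokimov and Ponomarenko \cite[Theorem~6.1, Corollaries~6.2 and~6.4]{EP03}. For its last assertion, see also \cite[Theorems~4.4.7 and~3.3.19]{CP}.

\begin{theorem}\label{structure}
Let $\cX$ be a circulant scheme.
\begin{enumerate}
\item If the radical of $\cX$ is trivial, then $\cX$ is a tensor product of a normal circulant scheme with trivial radical and circulant schemes of rank~$2$.
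\item Let $\cX$ be normal, and let $K\le\aut(G)$ be the stabilizer of $0$ in $\aut(\cX)$. Then the basic sets of $\cX$ are the orbits of $K$. The one-point extension of $\cX$ at $0$ is partly regular and hence schurian; that is, its relations are exactly the $K$-invariant binary relations on~$G$.
\end{enumerate}
\end{theorem}

In particular, if $U/L$ is affine, then all subgroups between $L$ and $U$ are $\cX$-groups.

\begin{lemma}\label{basic}
Let $X$ be a basic set, $U=\grp X$, and $L=\rad(X)$. Then $\cX_{U/L}$ is a tensor product with respect to a decomposition $U/L=S_0\times S_1\times\dots\times S_k$ in which $S_0$ is affine, and
$$
X/L=X_0\times(S_1\setminus\{0\})\times\dots\times(S_k\setminus\{0\}),
$$
where $X_0$ is the orbit of a generator of $S_0$ under a group $K_X\le\aut(S_0)$.
\end{lemma}
\begin{proof}
An element of $X$ and a generator of $U$ belong to the same $\cX$-groups. Applying Theorem~\ref{rational} to the union of the sets $tX$, we see that this union, and hence $X$, contains a generator of~$U$. So $\cX_{U/L}$ has trivial radical, and Theorem~\ref{structure} applies.
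\end{proof}

We fix such a decomposition for each basic set.

\begin{lemma}\label{unique}
If $S$ is affine, then the translation group is the only regular cyclic subgroup of $\aut(\cX_S)$.
\end{lemma}
\begin{proof}
Identify $S$ with $\ZZ_q$. A generator of a regular cyclic subgroup has the form $y\mapsto ky+b$ with $k\in K$, and it induces a full cycle on each quotient of~$S$. Hence $k\equiv1\pmod p$ for each prime $p\mid q$, and $k\equiv1\pmod4$ if $4\mid q$. Suppose that $k\ne1$. The components of $k$ at different primes have coprime orders, so a power of $k$ generates the group $\{1+jq/p:j\in\ZZ\}$ for some $p$ with $p^2\mid q$. Then the $K$-orbit of a generator of $S$ is a union of cosets of the subgroup of order $p$, a contradiction.
\end{proof}

\subsection{Lattices and coordinates}\label{ss:lattice}
Let $\cL$ be a lattice of subgroups of $G$ containing $0$ and~$G$. It is distributive. Let $P$ be the poset of its nonzero join-irreducible elements. The map $H\mapsto\{x\in P:x\le H\}$ is an isomorphism from $\cL$ onto the lattice of order ideals of~$P$. For $x\in P$, let $N_x$ be the largest member of $\cL$ not containing $x$, and put
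$$
H_x=N_x+x,\qquad q_x=|H_x:N_x|.
$$
The ideals corresponding to $N_x$ and $H_x$ are $\{y:y\not\ge x\}$ and $\{y:y\not>x\}$. Every member of $\cL$ properly containing $N_x$ contains $H_x$. Passing along a maximal chain gives $|H|=\prod_{x\le H}q_x$ for $H\in\cL$.

A prime $p$ divides $q_x$ if and only if $x_p>(N_x)_p$. If it does and $y\not\ge x$, then $y_p<x_p$. Therefore $P(p)=\{x\in P:p\mid q_x\}$ is a chain, say $x_1<\dots<x_s$. Put $Q_t=(N_{x_t})_p$ and $Q_{s+1}=G_p$. By the formula for $|H|$, the groups $0=Q_1<\dots<Q_{s+1}$ are exactly the Sylow $p$-subgroups of the members of $\cL$, we have $(H_{x_t})_p=Q_{t+1}$, and
\begin{equation}\label{eq:N}
H\le N_{x_t}\quad\Longleftrightarrow\quad H_p\le Q_t\qquad(H\in\cL,\ t\le s).
\end{equation}

The following coordinates are familiar from the theory of poset block structures \cite{BPRS,KK}. Let $V$ be a set of size $n$ with equivalence relations $e'(H)$, $H\in\cL$, such that the classes of $e'(H)$ have size $|H|$ and $e'(H\cap B)=e'(H)\cap e'(B)$. For each $x\in P$ and each class of $e'(H_x)$, label the $q_x$ classes of $e'(N_x)$ inside it by the elements of $\ZZ_{q_x}$. Let $\alpha_x$ be the label of the $e'(N_x)$-class of $\alpha\in V$.

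\begin{lemma}\label{coord}
Let $H\in\cL$. If $(\alpha,\beta)\notin e'(H)$, then $(\alpha,\beta)\in e'(H_x)\setminus e'(N_x)$ for some $x\not\le H$. Furthermore, $(\alpha,\beta)\in e'(H)$ if and only if $\alpha_x=\beta_x$ for all $x\not\le H$. The map $\alpha\mapsto(\alpha_x)_{x\in P}$ is a bijection from $V$ onto $\prod_x\ZZ_{q_x}$.
\end{lemma}
\begin{proof}
Let $B\in\cL$ be the least group with $(\alpha,\beta)\in e'(B)$. If $B\not\le H$, choose $x\in P$ maximal subject to $x\le B$ and $x\not\le H$. Then $B\le H_x$ and $B\not\le N_x$. This proves the first statement and shows that $\alpha_x\ne\beta_x$. If $B\le H$, then $B\le N_x$ and $\alpha_x=\beta_x$ for all $x\not\le H$. The case $H=0$ shows that the map is injective, and $\prod_xq_x=n$.
\end{proof}

\subsection{Rigid elements}
Now let $\cL$ be the lattice of $\cX$-groups. We call $x\in P$ \emph{rigid} if there are a prime $p\mid q_x$ and an affine section $U/L$ such that
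\begin{equation}\label{eq:rigid}
L_p\le (N_x)_p<U_p.
\end{equation}
In this case $L\le N_x$ by \eqref{eq:N}. If $(N_x)_p\le Q\le U_p$, then $L+Q$ is an $\cX$-group, and hence so is $N_x+Q$. Thus all subgroups between $N_x$ and $N_x+U_p$ are $\cX$-groups, and $q_x=p$. Choose the section in \eqref{eq:rigid} with $U_p$ as large as possible and put $E_x=N_x+U_p$. If $x$ is not rigid, put $E_x=H_x$. In both cases, put $T_x=E_x/N_x$. For rigid $x$, this is a cyclic $p$-group.

\begin{lemma}\label{rigid}
Let $p$ be a prime.
\begin{enumerate}
\item If $y$ is the successor of $x$ in $P(p)$, then $H_x\le N_y$ and $E_x\le E_y$. If $x\in P(p)$ and $E_x\ne H_x$, then the successor exists and is rigid.
\item In the notation of Lemma~\ref{basic}, let $p$ divide $|S_0|$, and let $x=x(X,p)$ be the element of $P(p)$ with $(N_x)_p=L_p$. Then $x$ is rigid and $U\le E_x$.
\end{enumerate}
\end{lemma}
\begin{proof}
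(1) The inclusion $H_x\le N_y$ follows from \eqref{eq:N}, and it gives $E_x\le E_y$ when $E_x=H_x$. Otherwise $(H_x)_p<U_p$ for the section $U/L$ defining $E_x$. Then $y$ exists, the same section satisfies \eqref{eq:rigid} for $y$, and $E_y\ge N_y+U_p\ge E_x$.

(2) The affine section $S_0$ shows that $x$ is rigid and $U_p\le E_x$. The preimage in $U$ of the Hall $p'$-subgroup of $U/L$ is an $\cX$-group, and it lies in $N_x$ by \eqref{eq:N}. Together with $U_p$, it generates~$U$.
\end{proof}

\section{Orientations}\label{sec:orient}

In this section and the next, $\Gamma$ is a Cayley graph of $G$, $\cX=\WL(\Gamma)$, and $\Gamma'$ is a graph on a set $V$ that is $\WL_m$-equivalent to $\Gamma$, where $m\ge3$. We write $\rho'(X)$ and $e'(H)$ for the counterparts in $\Gamma'$ of $\rho(X)$ and $e(H)$. The relations $\rho'(X)$, with $X$ basic, partition $V\times V$, and the relations $e'(H)$ satisfy the assumptions of Lemma~\ref{coord}.

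\subsection{Definable relations}
For an integer $t$, an affine section $S=U/L$, and a rigid $x\in P$, put
\begin{align*}
\Lambda_{S,t}&=\{(a,b,c):\ b-a\in U,\ \ c-a\in t(b-a)+L\},\\
\Lambda_{x,t}&=\{(a,b,c):\ b-a\in E_x,\ \ c-a\in t(b-a)+N_x\}.
\end{align*}

\begin{lemma}\label{definable}
The relations $\Lambda_{S,t}$ are definable. Each $\Lambda_{x,t}$ is defined by a formula of $\mathsf C^4$ in terms of one of them and the relations $e(H)$, and hence is definable too.
\end{lemma}
\begin{proof}
The relation $\{(y,ty):y\in S\}$ is $\aut(S)$-invariant. By Theorem~\ref{structure}(2), it is defined by a formula of $\mathsf C^3$ in terms of the basis relations of $\cX_S$ and the point~$0$. Introduce a fourth variable $a$ and restrict the other variables to $a+U$. Replace equality by $e(L)$, the point $0$ by the class $a+L$, and the basis relations by their preimages, and multiply the thresholds of all counting quantifiers by~$|L|$. The resulting formula defines $\Lambda_{S,t}$.

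Let $S=U/L$ be the section defining $E_x$, and let $B=L+U_p$, where $p=q_x$. Then $B$ is an $\cX$-group, $B+N_x=E_x$, and $L\le N_x$. So $(a,b,c)\in\Lambda_{x,t}$ if and only if there is $b_1\in(a+B)\cap(b+N_x)$ for which some $c_1\in c+N_x$ satisfies $(a,b_1,c_1)\in\Lambda_{S,t}$. The variable used for $b$ can be reused for~$c_1$.
\end{proof}

\subsection{Frames and orientations}
Let $x$ be rigid and $q=|T_x|$. A pair $(a,b)\in e(E_x)$ is an \emph{$x$-frame} if $b-a+N_x$ generates $T_x$. Thus the $x$-frames form the relation $e(E_x)\setminus e(E)$, where $E/N_x$ is the maximal subgroup of $T_x$. The $x$-frames of $\Gamma'$ are the pairs in $e'(E_x)\setminus e'(E)$.

Let $\Delta$ be a class of $e'(E_x)$ and $(\alpha,\beta)$ an $x$-frame in~$\Delta$. For each $\gamma\in\Delta$, there is a unique $t=\lambda_{\alpha\beta}(\gamma)\in\ZZ_q$ with $(\alpha,\beta,\gamma)\in\Lambda'_{x,t}$. The map $\lambda_{\alpha\beta}:\Delta\to\ZZ_q$ is surjective, takes $\alpha$ to $0$ and $\beta$ to $1$, and its fibers are the classes of $e'(N_x)$. If $(\alpha,\beta_1)$ is another $x$-frame, then $\lambda_{\alpha\beta}(\beta_1)$ is a unit and
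\begin{equation}\label{eq:change}
\lambda_{\beta\alpha}=1-\lambda_{\alpha\beta},\qquad
\lambda_{\alpha\beta}=\lambda_{\alpha\beta}(\beta_1)\,\lambda_{\alpha\beta_1}.
\end{equation}
Indeed, all these statements are obvious for $\Gamma$ and can be expressed in $\mathsf C^4$.

An \emph{orientation} of $(x,\Delta)$ is a map $\delta:\Delta\times\Delta\to T_x$ of the form
$$
\delta(\gamma,\varepsilon)=(\lambda_{\alpha\beta}(\varepsilon)-\lambda_{\alpha\beta}(\gamma))\,g,
$$
where $(\alpha,\beta)$ is an $x$-frame in $\Delta$ and $g$ is a generator of~$T_x$. We regard the values of $\delta$ as cosets of $N_x$ in $G$. Clearly,
\begin{equation}\label{eq:add}
\delta(\alpha_1,\alpha_2)+\delta(\alpha_2,\alpha_3)=\delta(\alpha_1,\alpha_3),\qquad
\delta(\alpha_1,\alpha_2)=0\ \Leftrightarrow\ (\alpha_1,\alpha_2)\in e'(N_x).
\end{equation}

\begin{lemma}\label{orient}
The group $\aut(T_x)=\ZZ_q^\times$ acts regularly on the orientations of $(x,\Delta)$. Let $(\alpha,\beta)$ be an $x$-frame in $\Delta$, let $\gamma,\varepsilon\in\Delta$, and let $(a,b,c,d)\equiv(\alpha,\beta,\gamma,\varepsilon)$. Then there is a unique orientation $\delta$ with $\delta(\alpha,\beta)=b-a+N_x$, and it satisfies
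\begin{equation}\label{eq:key}
\delta(\gamma,\varepsilon)=d-c+N_x.
\end{equation}
If $q=2$, the only orientation satisfies \eqref{eq:key} whenever $(c,d)\equiv(\gamma,\varepsilon)$.
\end{lemma}
\begin{proof}
The $x$-frames in $\Delta$ form a complete multipartite graph with at least two parts, which is connected. By \eqref{eq:change}, any two of the maps $\lambda_{\alpha\beta}$ therefore differ by an invertible affine transformation of $\ZZ_q$. So all orientations are obtained from any one frame, each for exactly one generator $g=\delta(\alpha,\beta)$. If $s=\lambda_{\alpha\beta}(\gamma)$ and $t=\lambda_{\alpha\beta}(\varepsilon)$, then $(a,b,c)\in\Lambda_{x,s}$ and $(a,b,d)\in\Lambda_{x,t}$. Hence $d-c\in(t-s)(b-a)+N_x$, which is \eqref{eq:key}. The last statement follows from \eqref{eq:add}.
\end{proof}

\subsection{Constraints}
Let $\alpha\in V$. Suppose that for each rigid $x$ we have chosen an orientation $\delta_x$ of the $e'(E_x)$-class of~$\alpha$. The \emph{constraints at $\alpha$} are the following conditions; they make sense by Lemma~\ref{rigid}.
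\begin{enumerate}
\item[(C1)] For each rigid $x$ with $E_x\ne H_x$, and its successor $y$ in $P(q_x)$: if $(\alpha,\beta)\in e'(E_x)$, then $\delta_x(\alpha,\beta)\subseteq\delta_y(\alpha,\beta)$.
\item[(C2)] For each basic set $X$: if $(\alpha,\beta)\in\rho'(X)$, then some $g\in X$ belongs to all the cosets $\delta_{x(X,p)}(\alpha,\beta)$, where $p$ runs over the prime divisors of $|S_0|$.
\end{enumerate}
The group $\fA=\prod_{x\text{ rigid}}\aut(T_x)$ acts regularly on the families $\delta=(\delta_x)$.

\begin{lemma}\label{coset}
Let $u=(u_x)\in\fA$.
\begin{enumerate}
\item If $\delta$ satisfies {\rm(C1)} for $x$, then $u\delta$ does if and only if $u_x\equiv u_y\pmod{|T_x|/q_x}$.
\item If $\delta$ satisfies {\rm(C2)} for $X$, then $u\delta$ does if and only if $K_X$ contains the automorphism of $S_0$ that acts on each Sylow $p$-subgroup as $u_{x(X,p)}$.
\end{enumerate}
Consequently, there is a subgroup $\fM\le\fA$, independent of $\alpha$, such that the set of families satisfying all constraints at $\alpha$ is either empty or an orbit of~$\fM$.
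\end{lemma}
\begin{proof}
As $\beta$ varies, $\delta_x(\alpha,\beta)$ runs over $T_x$, and the image of $T_x$ in $T_y$ is cyclic of order $|T_x|/q_x$. This proves (1). For $g\in U=\grp X$, the coset $g+N_{x(X,p)}$ determines and is determined by the $p$-component of $g+L$. So (C2) says that the cosets $\delta_{x(X,p)}(\alpha,\beta)$ are the components of an element of $X_0$. Since $X_0$ is a $K_X$-orbit of generators of $S_0$, and at least one $\beta$ exists, (2) follows.
\end{proof}

\subsection{A criterion for isomorphism}

\begin{theorem}\label{criterion}
Suppose that orientations of all classes of all $e'(E_x)$, with $x$ rigid, can be chosen so that the constraints hold at every point of $V$. Then $\Gamma'\cong\Gamma$.
\end{theorem}
\begin{proof}
For rigid $x$, the chosen orientations form a map $\delta_x:e'(E_x)\to T_x$. If $x$ is not rigid, choose in each class of $e'(E_x)$ a map $\theta$ onto $T_x$ whose fibers are the classes of $e'(N_x)$, and put $\delta_x(\alpha,\beta)=\theta(\beta)-\theta(\alpha)$. Then \eqref{eq:add} holds for all $x\in P$.

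Fix a prime $p\mid n$, and let $x_t$ and $Q_t$ be as in Subsection~\ref{ss:lattice}. Let $\delta_t$ be the $p$-component of $\delta_{x_t}$; it takes values in $G_p/Q_t$. For $t<s$, we have $E_{x_t}\le E_{x_{t+1}}$, and on $e'(E_{x_t})$ the map $\delta_{t+1}$ is the reduction of $\delta_t$ modulo $Q_{t+1}$. Indeed, this is (C1) if $E_{x_t}\ne H_{x_t}$. Otherwise $E_{x_t}\le N_{x_{t+1}}$, and both maps vanish modulo $Q_{t+1}$.

Starting with the zero map $f_{s+1}$, we construct maps $f_t:V\to G_p/Q_t$, $t=s,\dots,1$, such that $f_t$ reduces to $f_{t+1}$ and
$$
f_t(\beta)-f_t(\alpha)=\delta_t(\alpha,\beta)\quad\text{for all }(\alpha,\beta)\in e'(E_{x_t}).
$$
To do this, take a point $\alpha_0$ in each class of $e'(E_{x_t})$, let $f_t(\alpha_0)$ be any lift of $f_{t+1}(\alpha_0)$, and put $f_t(\alpha)=f_t(\alpha_0)+\delta_t(\alpha_0,\alpha)$ on this class. The required properties follow from \eqref{eq:add} and the previous paragraph.

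Let $f:V\to G$ be the map whose $p$-component is $f_1$ for each~$p$. Take $\alpha,\beta\in V$ and put $h=f(\beta)-f(\alpha)$. By construction,
\begin{equation}\label{eq:h}
h_p+(N_x)_p=\delta_x(\alpha,\beta)_p\quad\text{whenever }p\mid q_x\text{ and }(\alpha,\beta)\in e'(E_x).
\end{equation}

We claim that, for every $\cX$-group $H$, we have $h\in H$ if and only if $(\alpha,\beta)\in e'(H)$. Let $(\alpha,\beta)\in e'(H)$. If $H_p\ne G_p$, then $H_p=Q_t$ and $H\le N_{x_t}$ for some $t\le s$. So $\delta_{x_t}(\alpha,\beta)=0$, and $h_p\in H_p$ by \eqref{eq:h}. Thus $h\in H$. Now let $(\alpha,\beta)\notin e'(H)$. By Lemma~\ref{coord}, there is $x$ with $H\le N_x$ for which $\delta_x(\alpha,\beta)$ is defined and nonzero. Every prime divisor of $|T_x|$ divides $q_x$, so \eqref{eq:h} gives $h\notin N_x$. This proves the claim. In particular, $f$ is a bijection.

Finally, let $(\alpha,\beta)\in\rho'(X)$ for a basic set $X$, and use the notation of Lemma~\ref{basic}. By the claim, $h$ lies in $U$ but in no smaller $\cX$-group. Hence the components of $h+L$ in $S_1,\dots,S_k$ are nonzero. By \eqref{eq:h} and (C2), its component in $S_0$ belongs to $X_0$. Therefore $h\in X+L=X$. Thus $f$ takes each $\rho'(X)$ to $\rho(X)$, and so takes $\Gamma'$ to~$\Gamma$.
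\end{proof}

\section{Solving the constraints}\label{sec:solve}

\subsection{Local solutions}

\begin{theorem}\label{local}
Let $Z\subseteq V$ and $m\ge|Z|(\mu(n)+1)+2$. Then the classes of the relations $e'(E_x)$, with $x$ rigid, that meet $Z$ can be oriented so that the constraints hold at every point of~$Z$.
\end{theorem}
\begin{proof}
Let $n_0$ be a divisor attaining the minimum in the definition of $\mu(n)$. If $|T_x|=2$, there is no choice of orientation. By an \emph{unknown} we mean a pair $\xi=(x,\Delta)$, where $x$ is rigid, $|T_x|>2$, and $\Delta$ is a class of $e'(E_x)$ meeting~$Z$. Call $\xi$ \emph{free} if $|T_x|$ divides $n_0$, and \emph{pinned} otherwise. For rigid $x=x_t\in P(p)$, the order of $T_x$ divides $|G_p:Q_t|$, and these indices are distinct powers of $p$ dividing~$n$. Hence at most $\Omega(n/n_0)$ rigid elements give pinned unknowns, and there are at most $|Z|\mu(n)$ such unknowns.

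\emph{Step 1: the sets $R(W)$.} Let $Z=\{\alpha_1,\dots,\alpha_k\}$, and choose $(a_1,\dots,a_k)\equiv(\alpha_1,\dots,\alpha_k)$. For each unknown $\xi=(x,\Delta)$, fix an index $i=i(\xi)$ with $\alpha_i\in\Delta$ and an $x$-frame $(a_i,b_\xi)$. Append the points $b_\xi$ for all pinned $\xi$ to $(a_1,\dots,a_k)$. We obtain a tuple $\bar a$ of length at most $m-2$. Fix an extension $\bar\alpha\equiv\bar a$ of $(\alpha_1,\dots,\alpha_k)$, with new entries $\beta_\xi$.

For a set $W$ of at most three free unknowns, consider all extensions
\begin{equation}\label{eq:ext}
(\bar a,(b_\xi)_{\xi\in W})\equiv(\bar\alpha,(\beta_\xi)_{\xi\in W}).
\end{equation}
Each of them defines orientations $\delta_\xi$, for $\xi$ pinned or in $W$, by the rule
$$
\delta_\xi(\alpha_{i(\xi)},\beta_\xi)=b_\xi-a_{i(\xi)}+N_x.
$$
The orientations of the pinned unknowns depend only on $\bar\alpha$, and we fix them from now on. Let $R(W)$ be the set of families $(\delta_\xi)_{\xi\in W}$ obtained in this way. By the extension property, $R(W)$ is nonempty and projects onto $R(W_0)$ for all $W_0\subseteq W$.

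Consider a constraint at $\alpha_j$ whose free unknowns lie in a set $W$ with $|W|\le2$. We claim that every element of $R(W)$ satisfies it. The tuples in \eqref{eq:ext} have length at most $m$, so they can be extended by any point $\beta$ occurring in the constraint and a suitable $b\in G$. By Lemma~\ref{orient}, each orientation in the constraint takes the value $b-a_j+N_x$ at $(\alpha_j,\beta)$. Now (C1) follows from $N_x\le N_y$, and (C2) holds with $g=b-a_j$.

\emph{Step 2: the constraints are binary.} Choose a reference orientation for each free unknown, so that its orientations are identified with the elements of $\aut(T_x)$. This group is cyclic if $q_x$ is odd, and is the direct product $\grp{-1}\times\grp5$ if $q_x=2$. Accordingly, we split each free unknown into one or two \emph{components}, each ranging over a cyclic group of even order; trivial factors are omitted.

The free unknowns in a constraint (C2) belong to distinct primes. The product of their groups is a quotient of $\ZZ_{n_0}^\times$, so they have at most two components in total. A constraint (C1) involves at most two unknowns, which belong to one prime. If this prime is $2$, the congruence in Lemma~\ref{coset}(1) either is vacuous or splits into a condition on the factors $\grp{-1}$ and a condition on the factors $\grp5$. Thus Step~1 applies to every constraint. By Lemma~\ref{coset}, every constraint is then a conjunction of conditions, each saying that at most two components lie in a given coset of a subgroup.

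\emph{Step 3: choosing the values.} For a set $I$ of at most three components, let $W$ be the set of their unknowns. Let $\bar R(I)$ be the smallest coset containing the projection of $R(W)$ to~$I$. Forming the smallest coset commutes with projections, so $\bar R(I)$ projects onto $\bar R(I_0)$ for all $I_0\subseteq I$. By Steps~1 and~2, it suffices to assign values to the components so that the restriction to each set $I$ with $|I|\le2$ lies in $\bar R(I)$.

We do this one component at a time. Let $v$ be the next one. For each component $v_1$ treated earlier, the values of $v$ compatible with $\bar R(\{v_1,v\})$ form a nonempty coset contained in $\bar R(\{v\})$. Any two of these cosets intersect, because $\bar R(\{v_1,v_2,v\})$ projects onto $\bar R(\{v_1,v_2\})$. By the Chinese remainder theorem, pairwise intersecting cosets in a cyclic group have a common element. We take it as the value of~$v$.
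\end{proof}

\subsection{The circulant case}

\begin{theorem}\label{upper1}
If $\Gamma'$ is circulant and $m\ge\mu(n)+3$, then $\Gamma'\cong\Gamma$.
\end{theorem}
\begin{proof}
We may assume that $\Gamma'$ is a Cayley graph of~$G$. Then all primed relations are invariant under translations. Comparing the sizes of classes gives $e'(H)=e(H)$ for all $\cX$-groups~$H$.

Let us show that $\Lambda'_{S,t}=\Lambda_{S,t}$ for each affine section $S=U/L$. Choose $g\in U$ generating $S$, and $g'$ with $(0,g)\equiv(0,g')$. The rule
$$
\psi(jg+L)=\{\gamma:(0,g',\gamma)\in\Lambda'_{S,j}\},\qquad j\in\ZZ,
$$
defines a permutation $\psi$ of $S$ fixing~$0$. For any $\gamma,\varepsilon\in U$, there are $c,d\in U$ with $(0,g,c,d)\equiv(0,g',\gamma,\varepsilon)$, and then $\psi(c+L)=\gamma+L$ and $\psi(d+L)=\varepsilon+L$. It follows that $\psi$ takes the basis relations of $\cX_S$ to the relations induced on $S$ by the $\rho'(X+L)$, where $X\subseteq U$ is basic. It also takes the relation induced by $\Lambda_{S,t}(0,\cdot,\cdot)$ to the one induced by $\Lambda'_{S,t}(0,\cdot,\cdot)$.

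The relations $\rho'(X+L)$ are invariant under translations. So the translation group of $S$, pulled back by $\psi$, is a regular cyclic subgroup of $\aut(\cX_S)$. By Lemma~\ref{unique}, $\psi$ normalizes the translation group, whence $\psi\in\aut(S)$. Therefore $\Lambda'_{S,t}=\Lambda_{S,t}$.

By Lemma~\ref{definable}, we get $\Lambda'_{x,t}=\Lambda_{x,t}$ for all rigid~$x$. Hence the orientations of any class of $e(E_x)$ are the maps $(\alpha,\beta)\mapsto u_x(\beta-\alpha+N_x)$ with $u_x\in\aut(T_x)$. Theorem~\ref{local} for $Z=\{0\}$ provides elements $u_x$ for which the constraints at $0$ hold. Use the same $u_x$ in all classes. By invariance under translations, the constraints hold at every point, and Theorem~\ref{criterion} applies.
\end{proof}

\subsection{The general case}

\begin{lemma}\label{crown}
Let $r\ge2$, let $x_1,\dots,x_r\in P$ be rigid, and let $y_1,\dots,y_r\in P$. Suppose that $y_j\le E_{x_i}$ if and only if $i=j$. Then $r\le\nu(n)$.
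\end{lemma}
\begin{proof}
The $y_j$ are pairwise incomparable, so the numbers $q_{y_j}$ are pairwise coprime. The groups $E_{x_i}$ are pairwise incomparable, so the primes $q_{x_i}$ are distinct by Lemma~\ref{rigid}(1). For $j\ne i$, we have $y_j\not\le H_{x_i}$, that is, $y_j>x_i$. Since the $y_j$ form an antichain, no $x_i$ is among them. Thus $\prod_iq_{x_i}\prod_jq_{y_j}$ divides~$n$.
\end{proof}

\begin{theorem}\label{upper2}
If $n$ is composite and $m\ge2^{\nu(n)}(\mu(n)+1)+2$, then $\Gamma'\cong\Gamma$.
\end{theorem}
\begin{proof}
Identify $V$ with $\prod_{y\in P}\ZZ_{q_y}$ by Lemma~\ref{coord}. For rigid $x$, put $A_x=\{y\in P:y\not\le E_x\}$. Two points lie in the same class of $e'(E_x)$ if and only if their coordinates in $A_x$ agree.

Fix a reference orientation of every class, and write $\fA$ additively. By Theorem~\ref{local} and Lemma~\ref{coset}, the solutions of the constraints at $\alpha$ form a coset $\varphi(\alpha)\in\fA/\fM$. By Theorem~\ref{criterion}, it suffices to find $u:V\to\fA$ such that $u(\alpha)\in\varphi(\alpha)$ for all $\alpha$, and each component $u_x(\alpha)$ depends only on the coordinates of $\alpha$ in~$A_x$.

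For $Y\subseteq P$, let $\fA_Y\le\fA$ be the product of the groups $\aut(T_x)$ with $Y\subseteq A_x$. Let $\alpha\in V$, and let $Y$ be the set of its nonzero coordinates. For $I\subseteq Y$, let $\alpha^I$ be obtained from $\alpha$ by replacing the coordinates outside $I$ by zeros. We claim that
\begin{equation}\label{eq:mobius}
\widehat\varphi(\alpha):=\sum_{I\subseteq Y}(-1)^{|Y\setminus I|}\varphi(\alpha^I)\ \in\ (\fA_Y+\fM)/\fM.
\end{equation}

Choose an inclusion-minimal $Y_0\subseteq Y$ such that, for all rigid $x$, the inclusion $Y_0\subseteq A_x$ implies $Y\subseteq A_x$. By minimality, for each $y\in Y_0$ there is a rigid $x$ with $Y_0\setminus A_x=\{y\}$. Lemma~\ref{crown} gives $|Y_0|\le\nu(n)$; here we use that $\nu(n)\ge1$ for composite~$n$.

For $J\subseteq Y\setminus Y_0$, apply Theorem~\ref{local} to the cube $Z=\{\alpha^{J\cup I}:I\subseteq Y_0\}$. We obtain $v:Z\to\fA$ such that $v(\beta)\in\varphi(\beta)$ for $\beta\in Z$, and $v_x$ depends only on the coordinates in~$A_x$. Consider the sum
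$$
\sum_{I\subseteq Y_0}(-1)^{|Y_0\setminus I|}v(\alpha^{J\cup I}).
$$
If $y\in Y_0\setminus A_x$, then the $x$-components of the terms indexed by $I$ and $I\cup\{y\}$, where $y\notin I$, cancel. So the sum lies in $\fA_{Y_0}=\fA_Y$. Adding these sums over $J$ with the signs $(-1)^{|Y\setminus(Y_0\cup J)|}$ proves \eqref{eq:mobius}.

For each $\alpha$, choose $\widehat u(\alpha)\in\widehat\varphi(\alpha)\cap\fA_Y$, and then put $u(\alpha)=\sum_{I\subseteq Y}\widehat u(\alpha^I)$. By M\"obius inversion, $u(\alpha)\in\varphi(\alpha)$. Only the sets $I\subseteq Y\cap A_x$ contribute to $u_x(\alpha)$. Hence $u_x(\alpha)$ depends only on the coordinates in $A_x$, as required.
\end{proof}

\section{Graphs associated with a poset}\label{sec:lower}

\subsection{The construction}
We now start from a finite poset $P$ and integers $q_x\ge2$, $x\in P$, such that $q_x$ and $q_y$ are coprime whenever $x$ and $y$ are incomparable. Let $n=\prod_xq_x$. For an order ideal $I$, let $G_I\le G$ be the subgroup of order $\prod_{x\in I}q_x$. These subgroups form a lattice $\cL$ isomorphic to the lattice of ideals. We identify $x$ with the join-irreducible subgroup corresponding to ${\downarrow}x=\{y:y\le x\}$, and use the notation of Subsection~\ref{ss:lattice}.

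Choose epimorphisms $\eta_x:H_x\to\ZZ_{q_x}$ with kernel $N_x$, and a representative in each coset of~$H_x$. For $z\in G$, put $z_x=\eta_x(z-z^0)$, where $z^0$ is the representative of $z+H_x$. Lemma~\ref{coord} applies to these coordinates. Let $M(z,w)$ be the set of maximal elements of $\{x:z_x\ne w_x\}$. It is also the set of maximal elements of the least ideal $I$ with $w-z\in G_I$. If $x\in M(z,w)$, then $w-z\in H_x$ and $w_x-z_x=\eta_x(w-z)$.

The construction uses the following data.
\begin{enumerate}
\item[(D1)] A set $P_0\subseteq P$ with the following property. Write the function
\begin{equation}\label{eq:core}
\sum_{x\in P_0}\bigl(\mathbf 1_{G_{{\downarrow}x}}-\mathbf 1_{G_{{\downarrow}x\setminus\{x\}}}\bigr)
\end{equation}
as a linear combination of indicator functions of distinct subgroups. Then the subgroups with nonzero coefficients, together with $0$, generate $\cL$.
\item[(D2)] A set $\cC$ of antichains of size at least $2$, and nontrivial characters $\chi_{C,x}:\ZZ_{q_x}^\times\to\{\pm1\}$ for $x\in C\in\cC$. We extend the characters by zero to $\ZZ_{q_x}$.
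\item[(D3)] Signs $\sigma(C,z)=\pm1$ for $C\in\cC$ and $z\in G$, depending only on $C$ and the coordinates $z_y$ for which $y>x$ for some $x\in C$.
\end{enumerate}
Let $\Gamma_\sigma$ be the graph on $G$ in which $(z,w)$ is an arc if $M(z,w)=\{x\}$ with $x\in P_0$, or if
$$
M(z,w)=C\in\cC\quad\text{and}\quad\prod_{x\in C}\chi_{C,x}(w_x-z_x)=\sigma(C,z).
$$
If $\sigma$ does not depend on $z$, then $\Gamma_\sigma$ is circulant. In particular, so is the graph $\Gamma_1$ corresponding to $\sigma=1$. The graphs are undirected if
\begin{equation}\label{eq:even}
\prod_{x\in C}\chi_{C,x}(-1)=1\quad\text{for all }C\in\cC.
\end{equation}

For each $x\in P$ and each coset $z+H_x$, introduce an unknown $u(x,z)\in\ZZ_{q_x}^\times$. Thus $u(x,z)$ depends only on $x$ and the coordinates $z_y$ with $y>x$. Consider the system
\begin{equation}\label{eq:system}
\prod_{x\in C}\chi_{C,x}(u(x,z))=\sigma(C,z),\qquad C\in\cC,\ z\in G.
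\end{equation}
A system is said to be \emph{$t$-consistent} if there is a nonempty family $\cF$ of partial assignments, each to at most $t$ unknowns, with the following properties. The family is closed under restriction. Each member extends within $\cF$ to any larger set of at most $t$ unknowns. Each member satisfies all equations whose unknowns lie in its domain.

\begin{theorem}\label{encoding}
Let $P$ be a union of $\ell$ chains and $m\ge2$. If the system \eqref{eq:system} is $\ell m$-consistent and has no solution, then $\Gamma_\sigma$ and $\Gamma_1$ are $\WL_m$-equivalent and not isomorphic.
\end{theorem}
\begin{proof}
\emph{Active unknowns.} Given points $z^1,\dots,z^k$, call $u(x,z^i)$ \emph{active} if $x\in M(z^i,z^j)$ for some~$j$. Equivalently, the points lying in $z^i+H_x$ do not all lie in one coset of $N_x$. Along a chain of $P$, the subgroups $N_x<H_x$ are nested, since $H_x\le N_y$ for $x<y$. As we descend the chain, the partition of the given points into cosets is successively refined, and each active unknown splits a class. So each chain contributes at most $k-1$ active unknowns. For $k\le m+1$, there are at most $\ell m$ of them.

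\emph{Duplicator's strategy.} Given values of all unknowns, and elements $b(x,z)\in\ZZ_{q_x}$ depending only on $x$ and $z+H_x$, define $f:G\to G$ by
\begin{equation}\label{eq:f}
f(z)_x=u(x,z)\,z_x+b(x,z).
\end{equation}
Then $M(f(z),f(w))=M(z,w)$, so $f$ is a bijection. For $x\in M(z,w)$, we have $f(w)_x-f(z)_x=u(x,z)(w_x-z_x)$.

Duplicator maintains the following condition. The pebbled points $z^i$ of $\Gamma_\sigma$ are matched with the points $f(z^i)$ of $\Gamma_1$, where $f$ has the form \eqref{eq:f} and the restriction of $u$ to the active unknowns belongs to~$\cF$. If $M(z^i,z^j)=C\in\cC$, then all unknowns of the equation for $(C,z^i)$ are active, so this equation holds. Hence the pebbles define a partial isomorphism that also preserves~$M$. Lifting a pair of pebbles preserves the condition.

Suppose that $z^1,\dots,z^k$ are pebbled, $k\le m$. Partition $G$ according to the value of $\tau(z)=(M(z^i,z))_{i\le k}$. The set of unknowns active for $z^1,\dots,z^k,z$ depends only on $\tau=\tau(z)$. For each $\tau$, extend the current member of $\cF$ to this set, and change $u$ accordingly at the newly active unknowns. If $u(x,z^i)$ is newly active, then all pebbled points in $z^i+H_x$ have the same $x$-coordinate. So $b(x,z^i)$ can be adjusted to keep their images unchanged.

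We obtain a map $f_\tau$ of the form \eqref{eq:f} that agrees with $f$ on the pebbled points. It takes the class of $\tau$ onto $\{w:(M(f(z^i),w))_{i\le k}=\tau\}$. The restrictions of the maps $f_\tau$ to their classes therefore combine into a bijection of~$G$. Duplicator plays this bijection and maintains the condition. Thus the graphs are $\WL_m$-equivalent, even after adding the relations $e(H)$, $H\in\cL$, to both.

\emph{Isomorphisms preserve the relations $e(H)$.} Let $\cX=\WL(\Gamma_1)$, and let $B$ be the connection set of~$\Gamma_1$. The function \eqref{eq:core} is the indicator of the set $B_0\subseteq B$ of those $g$ for which $M(0,g)=\{x\}$ with $x\in P_0$. This set is $\aut(G)$-invariant. If $g\in B\setminus B_0$ and $C=M(0,g)$, then the numbers $q_x$, $x\in C$, are pairwise coprime. So there is $t\in\ZZ_n^\times$ with $\prod_{x\in C}\chi_{C,x}(t)=-1$, and then $tg\notin B$. Hence $B_0=\bigcap_{t\in\ZZ_n^\times}tB$, which is an $\cX$-set by Theorem~\ref{rational}.

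The indicator functions of the subgroups of a cyclic group are linearly independent. By Theorem~\ref{rational} and (D1), all members of $\cL$ are therefore $\cX$-groups. So each $e(H)$, $H\in\cL$, is defined in $\Gamma_1$ by a formula of $\mathsf C^3$. By the equivalence just proved, the same formula defines $e(H)$ in $\Gamma_\sigma$. Consequently, any isomorphism $f:\Gamma_1\to\Gamma_\sigma$ preserves all $e(H)$, and hence preserves~$M$.

\emph{Nonisomorphism.} Suppose that such an $f$ exists. For $x\in C\in\cC$ and $z\in G$, let $z^0$ and $z^1$ be obtained from $z$ by replacing all coordinates in $C$ by $0$ and by $1$, respectively. Put $u(x,f(z))=f(z^1)_x-f(z^0)_x$. Since $f$ permutes the cosets of $H_x$ and those of $N_x$, this value depends only on $x$ and $f(z)+H_x$. The pair $(z^0,z^1)$ is an arc of $\Gamma_1$ with $M(z^0,z^1)=C$. Its image is an arc of $\Gamma_\sigma$, so
$$
\prod_{x\in C}\chi_{C,x}(u(x,f(z)))=\sigma(C,f(z^0))=\sigma(C,f(z)).
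$$
In particular, the values $u(x,f(z))$ are units. Giving the remaining unknowns the value $1$, we obtain a solution of \eqref{eq:system}, a contradiction.
\end{proof}

\subsection{Parity systems}
An undirected graph has \emph{expansion} $h$ if every set $W$ of at most half of its vertices is joined to its complement by at least $h|W|$ edges. The $r$-dimensional cube has expansion~$1$. There is an absolute constant $h_0>0$ such that cubic graphs of order $2k$ with expansion $h_0$ exist for all large $k$ \cite{Bol}. The next lemma is the standard argument behind \cite{CFI}.

\begin{lemma}\label{parity}
Let $\Theta$ be a graph of order $N\ge2$ with expansion $h$, let $v_0$ be a vertex, and let $t<hN/2$. Then the following system in the unknowns $s(e)=\pm1$, indexed by the edges of $\Theta$, is $t$-consistent:
$$
\prod_{e\ni v_0}s(e)=-1,\qquad\prod_{e\ni v}s(e)=1\quad(v\ne v_0).
$$
\end{lemma}
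\begin{proof}
If $F$ is a set of at most $t$ edges, then $\Theta-F$ has a component with more than $N/2$ vertices, since otherwise $2|F|\ge hN$. Call it the big component. An assignment on $F$ is \emph{good} if it extends to an assignment on all edges that violates exactly one equation, at a vertex of the big component of $\Theta-F$.

The empty assignment is good, and restrictions of good assignments are good. A vertex all of whose edges lie in $F$ is not in the big component, so its equation holds. To extend a good assignment to $F_1\supseteq F$, change the signs along a path in $\Theta-F$ from the violating vertex to the big component of $\Theta-F_1$.
\end{proof}

We keep the term \emph{good} for the assignments in this proof.

\subsection{Two chains}

\begin{theorem}\label{lower1}
Let $k$ be sufficiently large. Let $n=n_1n_2$, where $n_1$ and $n_2$ are coprime, $n_2$ is a product of $3k$ odd primes, and $n_1$ is a product of $2k$ factors, each equal to $8$ or to a product of two distinct odd primes. Then $\Dc(n)\ge h_0k/6$. If all prime divisors of $n$ are congruent to $1$ modulo $4$, the bound is witnessed by undirected graphs.
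\end{theorem}
\begin{proof}
Let $\Theta$ be a cubic graph of order $2k$ with expansion~$h_0$. Order its vertices linearly, do the same for its edges, and let $P$ be the disjoint union of these two chains. Take the factors of $n_1$ as the numbers $q_v$ for the vertices, and the prime factors of $n_2$ as the numbers $q_e$ for the edges. Let $P_0$ consist of every second element of each chain, starting from the top. Every $G_{{\downarrow}x}$ has coefficient $\pm1$ in \eqref{eq:core}, so (D1) holds.

Let $\cC$ consist of the incident pairs $\{v,e\}$. For $e$, use the Legendre symbol $\chi_e$ modulo~$q_e$. The group $\ZZ_{q_v}^\times$ has exactly three characters of order $2$; denote them by $\chi_{v,e}$, $e\ni v$. Together they map $\ZZ_{q_v}^\times$ onto the set of triples of signs with product~$1$. Put $\sigma(v,e)=-1$ for one incident pair $\{v_0,e_0\}$, and $\sigma(v,e)=1$ for the others, independently of~$z$. Both $\Gamma_\sigma$ and $\Gamma_1$ are circulant, and \eqref{eq:system} reads
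$$
\chi_{v,e}(u(v,z))\,\chi_e(u(e,z))=\sigma(v,e).
$$
The product of all equations with $z=0$ is $1=-1$, so there is no solution.

Let $m=\lceil h_0k/6\rceil-1$, and apply Lemma~\ref{parity} with $t=6m$. For a set of at most $2m$ unknowns, let $F$ consist of the edges $e$ for which it contains some $u(e,z)$ or some $u(v,z)$ with $v\in e$. Then $|F|\le6m$. Put an assignment to this set in $\cF$ if, for some good assignment $s$ on $F$, all its values satisfy
$$
\chi_e(u(e,z))=s(e),\qquad\chi_{v,e}(u(v,z))=\sigma(v,e)s(e)\quad(e\ni v).
$$
Such values exist for each good $s$, because $\prod_{e\ni v}\sigma(v,e)s(e)=1$ whenever the three edges at $v$ lie in~$F$. Hence $\cF$ inherits the restriction and extension properties, and the system is $2m$-consistent. Theorem~\ref{encoding} gives $\Dc(n)>m$. The last statement follows from \eqref{eq:even}.
\end{proof}

\subsection{The crown}

\begin{theorem}\label{lower2}
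Let $r\ge5$ and $n=n_1n_2$, where $n_1$ and $n_2$ are odd square-free numbers with $r$ prime factors each. Then $D(n)\ge2^{r-1}/r$. If $n_1\equiv1\pmod4$, the bound is witnessed by undirected graphs.
\end{theorem}
\begin{proof}
Let $P=\{x_1,\dots,x_r,y_1,\dots,y_r\}$, where the only strict inequalities are $x_i<y_j$ for $i\ne j$. This poset is a union of $r$ chains. Take the prime factors of $n_1$ as the $q_{x_i}$ and those of $n_2$ as the $q_{y_i}$, ordered so that $q_{x_i}\ne q_{y_i}$ for all~$i$. Let $P_0=\{y_1,\dots,y_r\}$. Each $G_{{\downarrow}y_j}$ has coefficient $1$ in \eqref{eq:core}, and $\bigcap_{j\ne i}{\downarrow}y_j=\{x_i\}$. So (D1) holds.

Let $\cC$ consist of the single antichain $C=\{x_1,\dots,x_r\}$, with the Legendre symbols $\chi_i$ as characters. Define $\pi:G\to\{0,1\}^r$ by $\pi(z)_j=0$ if and only if $z_{y_j}=0$. Put $\sigma(C,z)=-1$ if $\pi(z)=0$, and $\sigma(C,z)=1$ otherwise. The system \eqref{eq:system} reads
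$$
\prod_{i=1}^r\chi_i(u(x_i,z))=\sigma(C,z),
$$
where $u(x_i,z)$ depends only on the coordinates $z_{y_j}$ with $j\ne i$. Multiply the $2^r$ equations in which all $z_{y_j}$ lie in $\{0,1\}$. Each unknown that occurs does so twice, and we get $1=-1$. So there is no solution.

Let $m=\lceil2^{r-1}/r\rceil-1\ge2$. Apply Lemma~\ref{parity} to the cube $\{0,1\}^r$ with $v_0=0$ and $t=rm$. Associate with $u(x_i,z)$ the edge of direction $i$ through $\pi(z)$; this is well defined. Put an assignment to at most $rm$ unknowns in $\cF$ if there is a good assignment $s$ on the associated edges such that each $\chi_i(u(x_i,z))$ equals the value of $s$ on the corresponding edge. The values of the $u(y_j,z)$ are arbitrary. The equation at $z$ then follows from the parity equation at $\pi(z)$, so the system is $rm$-consistent.

By Theorem~\ref{encoding}, the circulant graph $\Gamma_1$ has $\WL$-dimension greater than~$m$. The last statement follows from \eqref{eq:even}.
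\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

If $n'$ divides $n$, then $\Dc(n')\le\Dc(n)$ and $D(n')\le D(n)$. Indeed, taking the disjoint union of $n/n'$ copies of a graph preserves $\WL_m$-equivalence, nonisomorphism, and the property of being circulant.

\begin{proof}[Proof of Theorem~\ref{main1}]
The upper bound is Theorem~\ref{upper1}. For the lower bound, we may assume that $\mu=\mu(n)$ is large. Let $a$ be the exponent of $2$ in $n$. Let $a_1\ge a_2\ge\cdots$ be the exponents of the odd primes $p_1,p_2,\dots$ in $n$, padded with zeros, and put $b=a_3+a_4+\cdots$. Taking $n_0=2^a$ and $n_0=p_1^{a_1}p_2^{a_2}$ shows that
$$
\mu\le b+\min\{a,\ a_1+a_2\}.
$$
Put $k=\lfloor\mu/18\rfloor$. It suffices to find a divisor of $n$ as in Theorem~\ref{lower1}.

Suppose that $b\ge\mu/2$. Split the primes $p_i$ into three groups according to the residue of $i$ modulo~$3$. The exponents in each group add up to at least $b/3\ge3k$. Form each factor of $n_1$ from a prime of the first group and a prime of the second, and form $n_2$ from the third group.

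If $b<\mu/2$, then both $a$ and $a_1+a_2$ exceed $9k$. In this case take $n_1=8^{2k}$, and let $n_2$ be an odd divisor of $n$ with $3k$ prime factors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
The upper bound is Theorem~\ref{upper2} if $n$ is composite. For prime $n$, it is the bound $3$ of \cite{Pon}, and the case $n=1$ is trivial. The first lower bound follows from $D(n)\ge\Dc(n)$. For the second, we may assume that $\nu(n)\ge6$. Removing one prime from each of the two square-free numbers in the definition of $\nu(n)$, we can make both of them odd. Now apply Theorem~\ref{lower2} with $r=\nu(n)-1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{main3}]
We have $\mu(n)\le\log_2n$. On the other hand, Theorem~\ref{lower1} applies to $n=65^{2k}\cdot17^{3k}$ and gives undirected graphs. This proves the first formula.

The product of the first $r$ primes is $\exp((1+o(1))r\log r)$, and $n$ is at least the square of this product for $r=\nu(n)$. Hence $\nu(n)\le(1/2+o(1))\log N/\log\log N$ for $n\le N$, and Theorem~\ref{main2} gives the upper bound in the second formula. For the lower bound, take the product of the first $r+1$ odd primes and divide it by $3$ or by $5$ so that the quotient $n_1$ is congruent to $1$ modulo~$4$. Apply Theorem~\ref{lower2} to $n=n_1^2$, with $r$ as large as the condition $n\le N$ permits. Then $r=(1/2+o(1))\log N/\log\log N$, and the graphs are undirected.

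Finally, $n_0$ has at most three distinct prime divisors, so $\nu(n)\le\mu(n)+3$. The last statement now follows from Theorems~\ref{main1} and~\ref{main2}.
\end{proof}

\end{document}
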